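\documentclass[a4paper,preprint,amssymb,pre]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Noise-induced chaos in an extended system: rigorous bounds for the
Lorenz'96 model with dichotomic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a dichotomic forcing changes the Lyapunov exponents of the
Lorenz'96 model. Simulations with weak noise had suggested that it reduces
chaos. For noise that is independent from site to site, we prove a lower bound on
the sum of the positive exponents, valid for every system size $N\ge4$, mean
forcing, noise amplitude and switching rate. The bound shows that strong noise creates chaos,
above a threshold that is polynomial in $N$. For fast switching, the largest
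exponent grows at least as the sixth root of the noise intensity and eventually
exceeds every exponent of the noise-free model. Spatially uniform noise behaves in the opposite
way: whenever the uniform state is linearly stable, all trajectories synchronize,
however strong the noise is. The consequences for predictability are discussed.
\end{abstract}

\maketitle

\section{Introduction}

An external noise can act on a nonlinear system in two opposite ways. It can
order the motion, as in stochastic resonance \cite{RMP} or in synchronization by
a common noise \cite{Toral}. It can also combine with shear and make a regular
motion chaotic \cite{PW,LY}. In an extended system it is rarely known which
effect prevails.

Revelli, Rodriguez and Wio \cite{RRW} examined this question for the Lorenz'96
model \cite{Lor96} with a dichotomic forcing, either independent at each site or
common to all sites. Their simulated spectra suggested a noise-induced chaos
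reduction, and hence better forecasts. They left open the effect of the noise on
the Lyapunov exponents.

The rigorous results known to us concern other kinds of randomness. Bedrossian,
Blumenthal and Punshon-Smith \cite{BBPS} treated white noise, which may act on
only two adjacent sites, with zero mean forcing and $N\ge7$. In the units used
below, they proved that the largest exponent diverges with the noise intensity
$\xi$. Their compactness argument gives no rate and no threshold. The same
divergence is recovered in \cite{LLZ}, and positivity for a random splitting of
the conservative model is proved in \cite{AMM}. For an integrable system of three
modes, Kalgi and Punshon-Smith \cite{KP} found the exact rate, $\xi^{1/3}$ in our
units, and asked whether it persists without integrability.

Here we treat the model of \cite{RRW} itself, with its bounded, time-correlated
noise and an arbitrary mean forcing. We prove a power-law lower bound in which
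the dependence on every parameter, including the system size, is explicit.

Several of the ideas are borrowed. The bound of Lyapunov exponents by the decay
of an averaged unitary operator goes back to Furstenberg \cite{Fur} and Virtser
\cite{Vir}. It is combined with hypocoercivity \cite{DMS} in \cite{LLZ}. The shear
produced by the scaling symmetry of a quadratic drift is the mechanism of
\cite{BBPS}. Our contribution is to make that mechanism quantitative for a jump
noise, through a few explicit test functions and without hypoelliptic estimates.

Section II describes the model and the quantities that measure its response.
Section III states and proves the lower bound. Section IV draws its consequences
for the growth of perturbations and compares the two kinds of noise. Section V
contains the conclusions and the limits of the result.

\section{The Lorenz'96 model}

On a ring of $N\ge4$ sites the equations are
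\begin{equation}\label{model}
\dot x_j=(x_{j+1}-x_{j-2})\,x_{j-1}-x_j+F+\Delta\,\eta_j(t),
\end{equation}
with $F\in\mathbb R$ and $\Delta>0$. Each $\eta_j$ takes the values $\pm1$ and
changes sign at rate $\gamma>0$. The noise intensity is $\xi=\Delta^2/2\gamma$.
The noise is \emph{spatiotemporal} if the $\eta_j$ are independent, and
\emph{temporal} if they are all equal. It is spatiotemporal throughout, except in
Sec.~\ref{temporal}.

We write $\dot x=V(x)+\Delta\eta$, where $V=B(x)-x+F\one$, $\one=(1,\dots,1)$ and
$B$ is the quadratic term. With $|\cdot|$ the Euclidean norm,
\begin{equation}\label{struct}
x\cdot B=0,\quad \dv B=0,\quad DB(x)x=2B,\quad
|B|\le2|x|^2,\quad |DB(x)v|\le4|x||v| .
\end{equation}
The ball $\mathcal K=\{|x|\le\sqrt N(|F|+\Delta)\}$ is therefore forward invariant and
attracting. The Markov process $(x,\eta)$ has stationary measures, and all of
them live on $\mathcal K$. We fix any ergodic one, $\mu$.

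\subsection{System response}

Two nearby trajectories driven by the same noise separate according to the matrix
$J_t$ that solves $\dot J=DV(x(t))J$, $J_0=I$. By the multiplicative ergodic
theorem \cite{Arn}, its singular values $\sigma_i(t)$ satisfy
$t^{-1}\log\sigma_i(t)\to\lambda_i$ almost surely, with constants
$\lambda_1\ge\dots\ge\lambda_N$. We measure the response by
\begin{equation}
h=\sum_i\max(\lambda_i,0).
\end{equation}
If $h>0$, then $\lambda_1\ge h/N>0$. Since $\dv V=-N$, the negative exponents add
up to $-(N+h)$.

The result is expressed through the quantities
\begin{equation}\label{scales}
R=\sqrt N\,\big(|F|+\sqrt{2\xi}\big),\qquad \nu=\frac{\sqrt\xi}{R},\qquad
\theta=\frac{\gamma}{R},\qquad Z=\frac{\nu^5\,\theta R}{N+\theta}.
\end{equation}
We shall see that $R$ bounds the typical size of $x$, and so the rate of the
nonlinear motion. Thus $\nu\le1$ is the relative strength of the noise and
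$\theta$ is its relative speed.

\section{Noise-induced chaos}

\begin{theorem}\label{main}
There is a universal constant $c>0$ such that, for all $N\ge4$, $F$, $\Delta$,
$\gamma$ and every ergodic stationary measure of Eq.~(\ref{model}) with
spatiotemporal noise,
\begin{equation}\label{bound}
N+h\;\ge\;c\,\min\Big\{Z^{1/3},\ \big(\theta^8\nu^4Z\big)^{1/5}\Big\}.
\end{equation}
\end{theorem}

The proof follows a dual vector $w$, transported by the linearized flow. If $h$
is small, there is a distribution of $(x,w,\eta)$ that is almost stationary and
almost insensitive to flips of the noise. The insensitivity prevents $w\cdot V$
from being small. But $w\cdot V$ is conserved by the noise-free motion and makes
$w\cdot x$ drift steadily, which is incompatible with stationarity.

Below, $C$ denotes universal constants, $\nabla$ and $\dv$ act on $x$, and $|\cdot|$
is the operator norm for matrices. Integrals include a sum over $\eta$. For a
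function $u$, we write $u^j$ for the same function with the sign of $\eta_j$
reversed, and $\mathcal D(u)=\sum_j\int(u^j-u)^2$.

We call a vector $\psi$ \emph{admissible} if each $\psi_j$ is independent of
$\eta_j$. In that case
$\int\eta_j\psi_ju^2=\frac12\int\eta_j\psi_j(u-u^j)(u+u^j)$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{flip}
\Big|\int(\eta\cdot\psi)\,u^2\Big|\le\mathcal D(u)^{1/2}
\Big(\int|\psi|^2u^2\Big)^{1/2}.
\end{equation}

\subsection{System time evolution}

We need two facts about the stationary regime. The first is a simple case of the
regularization by switching studied in \cite{BH,BLMZ}.

\begin{lemma}\label{ac}
The measure $\mu$ has a density $f(x,\eta)$ with respect to Lebesgue measure in $x$.
\end{lemma}

\begin{proof}
With a probability $p>0$, each $\eta_j$ flips exactly once in $[0,t]$, at
independent uniform times $\tau_j$. On this event
$\partial x(t)/\partial\tau_j=2\Delta\eta_j(0)J_tJ_{\tau_j}^{-1}e_j$, where $e_j$ is
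the $j$th basis vector. For small $t$ these $N$ vectors are linearly independent,
for every starting point in $\mathcal K$. Hence the transition probability has an
absolutely continuous part of mass at least $p$. Each noise path acts by a
diffeomorphism, so absolutely continuous measures remain so. The mass of the
singular part of $\mu$ is thus at most $1-p$ times itself, and it vanishes.
\end{proof}

Put $f_1=\min(f,1)$. This function is nonzero, square integrable and dominated by
$\mu$. Consequently, if $Y_t\ge0$ is a functional of the path and
$t^{-1}\log Y_t\to y$ almost surely in the stationary regime, then
\begin{equation}\label{lower}
\int f_1\,\mathbb E_{x,\eta}Y_t\ \ge\ e^{(y-o(1))t}.
\end{equation}

\begin{lemma}\label{energy}
$\mathbb E_\mu|x|^2\le R^2$.
\end{lemma}

\begin{proof}
For $\beta>0$ let $G=\beta\Delta\,\eta\cdot x-\beta^2\xi|x|^2$. Take a smooth
$u_0\ge0$ with compact support, equal to $1$ on $\mathcal K$, and define
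$u_t=\mathbb E_{x,\eta}[\exp(\int_0^tG\,ds)\,u_0(x(t))]$. This function has compact
support and solves
\[
\partial_tu=(V+\Delta\eta)\cdot\nabla u+\gamma\sum_j(u^j-u)+Gu .
\]
By Eq.~(\ref{flip}) and $\Delta^2=2\gamma\xi$ we have $2\int Gu^2\le\gamma\mathcal D(u)$,
so
\[
\frac{d}{dt}\int u^2=N\int u^2-\gamma\mathcal D(u)+2\int Gu^2\le N\int u^2 .
\]
Therefore $\int f_1u_t$ grows at most like $e^{Nt/2}$. The ergodic theorem and
Eq.~(\ref{lower}) give $\mathbb E_\mu G\le N/2$. Optimizing in $\beta$, we obtain
$\Delta\,\mathbb E_\mu(\eta\cdot x)\le(2N\xi\,\mathbb E_\mu|x|^2)^{1/2}$. Inserting
this in the energy balance
$\mathbb E_\mu|x|^2=F\,\mathbb E_\mu(\one\cdot x)+\Delta\,\mathbb E_\mu(\eta\cdot x)$
proves the lemma.
\end{proof}

\subsection{An almost stationary state}

The dual vector $w(t)=(J_t^{T})^{-1}w(0)$ solves $\dot w=-DV^Tw$. The noise-free
motion of the pair $(x,w)$ is generated by
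\[
X=V\cdot\nabla-(DV^Tw)\cdot\nabla_w ,
\]
which preserves volume in $\mathbb R^{2N}$. We set $\hat w=w/|w|$ and
\[
\kappa=2(N+h).
\]
From now on, test functions depend on $w$ only through $\hat w$ and have compact
support in $x$.

\begin{lemma}\label{state}
There is a probability distribution of $(x,\hat w,\eta)$, with average $\av{\cdot}$
and root mean square $\|\cdot\|$, such that $\av{|x|^2}\le2R^2$ and
\begin{align}
\Big|\Big\langle X\phi+\Delta\,\eta\cdot\nabla\phi-\gamma\sum_j(\phi^j-\phi)\Big\rangle\Big|
&\le4\kappa\sup|\phi|,\label{S}\\
|\av{\eta\cdot\psi}|&\le(2\kappa/\gamma)^{1/2}\,\|\psi\|\label{Fl}
\end{align}
for every $C^1$ function $\phi$ and every continuous admissible $\psi$.
\end{lemma}

\begin{proof}
Let $W=(N+h)|x|^2/R^2$, so that $\mathbb E_\mu W\le N+h$ by Lemma~\ref{energy}. Take
a smooth $u_0(x,w)\ge0$ with compact support, equal to $1$ when $x\in\mathcal K$ and
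$|w|\le1$, and define
\[
u_t(x,w,\eta)=\mathbb E_{x,\eta}\Big[e^{-\int_0^tW\,ds}\,u_0\big(x(t),w(t)\big)\Big].
\]
This function has compact support and solves
$\partial_tu=(X+\Delta\eta\cdot\nabla)u+\gamma\sum_j(u^j-u)-Wu$.

For a given path, the set of $w$ with $|w|\le1$ and $|w(t)|\le1$ contains an
ellipsoid with semiaxes $\min(1,\sigma_i(t))$. The volume of this ellipsoid decays
at the exponential rate $N+h$. Integrating $u_t$ against $f_1$ over $|w|\le1$ and
using Eq.~(\ref{lower}), we find
\begin{equation}\label{decay}
\Big(\int u_t^2\Big)^{1/2}\ge e^{-(\kappa+o(1))t}.
\end{equation}

Let $v=u/(\int u^2)^{1/2}$. As the transport preserves volume,
\[
k(t):=-\frac12\frac{d}{dt}\log\int u^2=\frac\gamma2\mathcal D(v)+\int Wv^2 .
\]
By Eq.~(\ref{decay}), the average of $k$ over $[0,T]$ is at most $\kappa+o(1)$. The
time averages of the probability densities $v^2$, regarded as distributions of
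$(x,\hat w,\eta)$, are therefore tight. Take a weak limit along a sequence
$T\to\infty$. It satisfies $\av W\le\kappa$, which is the moment bound. Inequality
(\ref{Fl}) follows from Eq.~(\ref{flip}) and the Cauchy--Schwarz inequality in time.

Finally, the identity $2v(v^j-v)=(v^j)^2-v^2-(v^j-v)^2$ gives
\begin{align*}
\frac{d}{dt}\int\phi v^2={}&-\int\Big[X\phi+\Delta\eta\cdot\nabla\phi
-\gamma\sum_j(\phi^j-\phi)\Big]v^2\\
&-\int\phi\Big[\gamma\sum_j(v^j-v)^2+2Wv^2-2kv^2\Big].
\end{align*}
The last integral is at most $4k\sup|\phi|$ in absolute value. Averaging in time
gives Eq.~(\ref{S}).
\end{proof}

Theorem~\ref{main} holds if $\kappa\ge c_0Z^{1/3}$, where $c_0<1$ is a small
universal constant to be fixed later. We assume the opposite. Since $\kappa\ge1$ and
$Z\le\min(R,\gamma/N)$, we then have
\begin{equation}\label{small}
1\le\kappa\le c_0^3R,\qquad q^2:=N\kappa/\gamma\le c_0^3 .
\end{equation}
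We also define the length $\ell=(\xi/\kappa)^{1/2}$, which is at most $R$.

Lemma~\ref{state} is used only through two consequences. For a function $\phi$ and
a vector $\zeta$ that do not depend on $\eta$,
\begin{align}
|\av{X\phi}|&\le4\kappa\sup|\phi|+2\sqrt{\kappa\xi}\,\|\nabla\phi\|,\label{A}\\
|\av{\dv\zeta}|&\le\frac{5\sup|\zeta|}{\ell}+\frac{\|X\zeta\|}{\gamma\ell}
+3q\,\|\nabla\zeta\| .\label{B}
\end{align}
The first follows from Eq.~(\ref{S}), and from Eq.~(\ref{Fl}) with $\psi=\nabla\phi$.
For the second, take $\phi=\eta\cdot\zeta$ in Eq.~(\ref{S}):
\[
\big|\Delta\av{\dv\zeta}+\av{\eta\cdot(2\gamma\zeta+X\zeta+\Delta\psi)}\big|
\le4\kappa\sqrt N\sup|\zeta|,\qquad \psi_j=\sum_{i\ne j}\eta_i\,\partial_i\zeta_j .
\]
The vector $2\gamma\zeta+X\zeta+\Delta\psi$ is admissible, and
$|\psi|\le2\sqrt N|\nabla\zeta|$. Apply Eq.~(\ref{Fl}) and divide by $\Delta$. This
gives Eq.~(\ref{B}), because $(2\kappa/\gamma)^{1/2}/\Delta=1/\gamma\ell$ and
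$4\kappa\sqrt N/\Delta\le3q/\ell\le3/\ell$.

\subsection{Spreading of the conserved component}

Define
\[
a=\hat w\cdot x,\qquad b=\hat w\cdot V,\qquad g=\nabla b=DV^T\hat w,\qquad
H=\nabla g,\qquad \sigma=\hat w\cdot g .
\]
We have $X|w|=-\sigma|w|$ and $X(w\cdot V)=0$. By Eq.~(\ref{struct}), also
$X(w\cdot x)=w\cdot(V-DV\,x)=w\cdot(2F\one-V-x)$. Hence
\begin{equation}\label{shear}
Xb=\sigma b,\qquad Xa=\sigma a-b-a+2F\,\hat w\cdot\one .
\end{equation}
The term $-b$ in the second equation is the shear.

The symmetric matrix $H$ is linear in $\hat w$ and independent of $x$. Its diagonal
vanishes, and $H_{j-2,j-1}=-\hat w_j$ because $N\ge4$. Thus
\begin{equation}\label{H}
\tr H=0,\qquad \tr H^2\ge2,\qquad |H|\le4 .
\end{equation}

Let $0\le\chi\le1$ be a fixed smooth function of $|x|/R$, equal to $1$ for
$|x|\le10R$ and to $0$ for $|x|\ge20R$. On its support, $|V|\le CR^2$ and
$|DV|\le CR$, since $R\ge1$ and $\sqrt N|F|\le R$. From $X\hat w=-g+\sigma\hat w$ and
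$Xg=HV-DV^Tg+\sigma g$ we obtain, on that support,
\begin{equation}\label{sizes}
|\sigma|\le|g|\le CR,\quad |Xg|\le CR^2,\quad |X^2g|\le CR^3,\quad
|XH|+|\nabla Xg|\le CR .
\end{equation}
Moreover $|\nabla\chi|\le C/R$. Since $x\cdot B=0$, we also have $|X\chi|\le C$.

The next lemma shows that $b$ is often not small. Set
\begin{equation}\label{Lam}
\Lambda=\min\Big\{\ell,\frac{\gamma^2\ell^2}{R^3}\Big\}
=R\,\min\Big\{\frac{\nu}{\sqrt\kappa},\frac{\theta^2\nu^2}{\kappa}\Big\}.
\end{equation}

\begin{lemma}\label{spread}
There are universal choices of $\varepsilon>0$ and $c_0$ such that, with
$\delta=\varepsilon^3\Lambda^2$, the event
$\mathcal G=\{|x|\le10R,\ |b|\ge\delta\}$ has probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\varepsilon<1$, $c_0^6\le\varepsilon$ and $s=\varepsilon\Lambda$. The constants $C$
in this proof do not depend on $\varepsilon$. By Eq.~(\ref{small}),
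$\kappa^2\le\varepsilon\min(R^2,\gamma^2)$. Together with $\ell\le R$, this gives
\begin{equation}\label{s}
s\le R,\qquad \kappa\xi=\kappa^2\ell^2\le sR^3,\qquad
\frac1\ell+\frac{(R^3/s)^{1/2}}{\gamma\ell}\le\frac{2\sqrt\varepsilon}{s}.
\end{equation}
Put
\[
S=(|g|^2+s^2)^{1/2},\qquad n=g/S,\qquad M=(I-nn^T)/S .
\]
Then $M$ is the derivative of $n$ with respect to $g$, and
$s^2S^{-3}I\le M\le s^{-1}I$.

\emph{Step 1: $g$ moves slowly where it is small.}
Let $P=\av{\chi^2\,Xg\cdot MXg}$. Since $M^2\le M/s$, we have
$\|\chi MXg\|^2\le P/s$. Take $\phi=\chi^2\,n\cdot Xg$. By Eq.~(\ref{sizes}),
\[
|\phi|\le CR^2,\qquad |X\phi-\chi^2Xg\cdot MXg|\le CR^3,\qquad
|\nabla\phi|\le CR+C\chi|MXg| .
\]
Inequality (\ref{A}) gives
$P\le CR^3+C\kappa R^2+C\sqrt{\kappa\xi}\,(R+\sqrt{P/s})$. As $\kappa\le R$ and
$\xi\le R^2$, it follows that
\begin{equation}\label{P}
P\le CR^3+C\kappa\xi/s\le CR^3 .
\end{equation}

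\emph{Step 2: $g$ is seldom small.}
Take $\zeta=\chi^2Hn$. Then $|\zeta|\le C$ and $|\nabla\zeta|\le C/s$. By
Eq.~(\ref{P}), $\|X\zeta\|\le C\sqrt{P/s}+CR\le C(R^3/s)^{1/2}$. By Eq.~(\ref{H}),
\[
\dv\zeta\ge\chi^2\tr(HMH)-C/R\ge2\chi^2s^2S^{-3}-C/R .
\]
Where $|g|\le s$ we have $s^2S^{-3}\ge1/3s$. Inequalities (\ref{B}) and (\ref{s}),
with $1/R\le1/\ell$, now yield
\begin{equation}\label{p1}
\operatorname{Prob}\{|x|\le10R,\ |g|\le s\}\le C(\sqrt\varepsilon+q).
\end{equation}

\emph{Step 3: $b$ is seldom small where $g$ is not.}
Note that $\delta=\varepsilon s^2$, and take
\[
\zeta=\chi^2\,\frac{s\,g}{S^2}\,\arctan\frac b\delta .
\]
The derivative of $sg/S^2$ with respect to $g$ is $E=s(I-2nn^T)/S^2$. It satisfies
$|E|\le1/s$ and $E^2\le M/s$. Since $\tr H=0$, also $|\tr(EH)|\le C/s$. Therefore
\[
\dv\zeta\ge\chi^2\,\frac{s|g|^2}{S^2}\,\frac{\delta}{b^2+\delta^2}-\frac Cs,\qquad
|\zeta|\le C,\qquad|\nabla\zeta|\le\frac s\delta+\frac Cs .
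\]
Using $Xb=\sigma b$ and Eq.~(\ref{P}), we again have $\|X\zeta\|\le C(R^3/s)^{1/2}$.
The first term in the bound for $\dv\zeta$ is at least $s/4\delta$ where $\chi=1$,
$|g|>s$ and $|b|\le\delta$. Inequalities (\ref{B}) and (\ref{s}) give
\begin{equation}\label{p2}
\operatorname{Prob}\{|x|\le10R,\ |g|>s,\ |b|\le\delta\}
\le C\Big(\frac{\delta}{s^2}+q\Big)=C(\varepsilon+q).
\end{equation}

Finally, $\operatorname{Prob}\{|x|>10R\}\le1/50$ by the moment bound. Choose
$\varepsilon$, and then $c_0$, so small that the bounds (\ref{p1}) and (\ref{p2})
are both below $1/5$.
\end{proof}

We shall cut off the region where $b$ is close to zero. The cost of doing so is
controlled by
\[
\mathcal I=\Big\langle\frac{\chi^2|g|^2}{b^2+r^2}\Big\rangle,\qquad r=32R\sqrt\kappa .
\]
Set
\begin{equation}\label{E}
\mathcal E^2=\frac{\kappa R}{\nu}\Big(1+\frac N\theta\Big)=\frac{\kappa\,\nu^4R^2}{Z}.
\end{equation}
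By Eq.~(\ref{small}), $\mathcal E\ge\kappa\ge1$.

\begin{lemma}\label{cut}
$r^2\mathcal I\le C\mathcal E^2$.
\end{lemma}

\begin{proof}
Take $\zeta=\chi^2g\arctan(b/r)$. Since $\tr H=0$, we have
$\av{\dv\zeta}\ge r\mathcal I-C$. By Eqs.~(\ref{shear}) and (\ref{sizes}),
\[
|\zeta|\le CR,\qquad |X\zeta|\le CR^2,\qquad \|\nabla\zeta\|\le CR\sqrt{\mathcal I}+C .
\]
Inequality (\ref{B}) gives
$r\mathcal I\le C(R/\ell)(1+1/\theta)+CqR\sqrt{\mathcal I}$, and hence
\[
r^2\mathcal I\le C\,\frac r\ell\,R\Big(1+\frac1\theta\Big)+Cq^2R^2 .
\]
The lemma follows from $r/\ell=32\kappa/\nu$ and $q^2R^2=N\kappa R/\theta$.
\end{proof}

\subsection{Shear and the lower bound}

We claim that
\begin{equation}\label{key}
\delta/R\le C\mathcal E .
\end{equation}
If $\delta<r$, this is immediate, because $r/R=32\sqrt\kappa\le32\mathcal E$. Suppose
that $\delta\ge r$. Put $Q=10R/\delta$ and
\[
\phi=\chi\,\omega\,\Theta,\qquad \omega=\frac{b^2}{b^2+r^2},\qquad
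\Theta=\arctan\frac{a}{Qb},
\]
with $\phi=0$ where $b=0$. We have $|\partial_a\Theta|\le1/(Q|b|)$ and
$|\partial_b\Theta|\le1/(2|b|)$. As $\omega$ vanishes to second order at $b=0$, the
function $\phi$ is $C^1$.

The terms with $\sigma$ in Eq.~(\ref{shear}) cancel in the ratio $a/b$, so that
\begin{equation}\label{XT}
-X\Theta=\frac{Qb^2}{a^2+Q^2b^2}+\frac{Qab}{a^2+Q^2b^2}
-\frac{2QbF\,\hat w\cdot\one}{a^2+Q^2b^2}.
\end{equation}
We multiply by $\chi\omega$ and average. The first term is nonnegative. On
$\mathcal G$ we have $|a|\le Q|b|$ and $\omega\ge1/2$, so by Lemma~\ref{spread} this
term contributes at least $1/8Q$. The second term is at most $1/2$ in absolute
value. Since $\omega/|b|\le1/2r$, the third contributes at most
$\sqrt N|F|/Qr\le1/32Q$ in absolute value.

The remaining part of $X\phi$ is $\chi\Theta\,\omega'(b)\,\sigma b+\omega\Theta X\chi$.
Because $|b\,\omega'|\le2r(b^2+r^2)^{-1/2}$, its average is at most
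$Cr\sqrt{\mathcal I}+C$ in absolute value. Altogether,
\begin{equation}\label{lo}
-\av{X\phi}\ge\frac{3}{32Q}-Cr\sqrt{\mathcal I}-C .
\end{equation}

On the other hand, $\nabla a=\hat w$, $\nabla b=g$ and
$\omega|\partial_b\Theta|+|\omega'|\le C(b^2+r^2)^{-1/2}$. Thus
$\|\nabla\phi\|\le1/2Qr+C\sqrt{\mathcal I}+C/R$. Since $2\sqrt{\kappa\xi}\le r/16$,
inequality (\ref{A}) gives
\begin{equation}\label{up}
|\av{X\phi}|\le\frac1{32Q}+Cr\sqrt{\mathcal I}+C\kappa .
\end{equation}
Comparing Eqs.~(\ref{lo}) and (\ref{up}) and using Lemma~\ref{cut}, we obtain
$1/16Q\le C\mathcal E$. This is the claim (\ref{key}).

Now $\delta$ is a universal multiple of $\Lambda^2$. By Eqs.~(\ref{Lam}) and
(\ref{E}), the square of Eq.~(\ref{key}) reads
\[
\min\Big\{\frac{\nu^4}{\kappa^2},\ \frac{\theta^8\nu^8}{\kappa^4}\Big\}
\le\frac{C\kappa\,\nu^4}{Z}.
\]
Hence either $\kappa^3\ge Z/C$ or $\kappa^5\ge\theta^8\nu^4Z/C$. Since
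$\kappa=2(N+h)$, Theorem~\ref{main} is proved. \qed

\section{Perturbations and predictability}

When a perturbed trajectory is evolved with the same noise as the control one,
a generic infinitesimal perturbation grows at the rate $\lambda_1$. We now compare
the effect of the two kinds of noise on this rate.

\subsection{Spatiotemporal noise}

An upper bound is elementary. We have
$v\cdot DB(x)v=\sum_j(x_{j+1}v_{j-1}v_j-x_{j-1}v_{j-2}v_j)\le2|x||v|^2$, so
Lemma~\ref{energy} gives $\lambda_1\le2R-1$. Without noise, the same estimate gives
$\lambda_1\le2\sqrt N|F|-1$. Theorem~\ref{main} has three consequences in the
opposite direction.

(i) \emph{A threshold polynomial in the system size.} There is a universal $C_1$
such that $\lambda_1>0$ whenever
\begin{equation}\label{thr}
|F|\le\sqrt\xi,\qquad \xi\ge C_1N^{11},\qquad \gamma\ge C_1N^2\xi^{4/9}.
\end{equation}
Indeed, up to universal factors, $R$ equals $(N\xi)^{1/2}$, $\nu$ equals $N^{-1/2}$
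and $Z$ equals $N^{-2}\xi^{1/2}\min(1,\theta/N)$. Also $\theta$ is at least of order
$C_1N^{3/2}\xi^{-1/18}$. For large $C_1$, both $Z/N^3$ and $\theta^8\nu^4Z/N^5$ are
then large, and Eq.~(\ref{bound}) gives $h>0$. Condition (\ref{thr}) allows
$\theta\to0$ as $\xi\to\infty$. The correlation time of the noise may thus be much
longer than the nonlinear time scale $1/R$.

(ii) \emph{A power law.} Fix $N$ and $F$, and let $\gamma\ge\xi^{13/24}$. Both terms in
Eq.~(\ref{bound}) are then at least of order $\xi^{1/6}$. For large $\xi$,
\begin{equation}
c_N\,\xi^{1/6}\le\lambda_1\le C_N\,\xi^{1/2},
\end{equation}
with positive constants that depend only on $N$. In particular, strong noise makes
the system more chaotic than any regime of the noise-free model with the same $F$
and $N$.

(iii) \emph{A dominant mean forcing.} Fix $N$, and let $\xi=|F|^\alpha$ with
$8/5<\alpha<2$ and $\gamma\ge|F|^{(6-\alpha)/4}$. As $|F|\to\infty$, the quantity $Z$ is
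of order $|F|^{5\alpha/2-4}$, while $\theta^8\nu^4$ stays bounded below. Hence
$\lambda_1\to\infty$, although the amplitude $\sqrt\xi$ that the noise alone would
produce is negligible compared with $|F|$.

\subsection{\label{temporal}Temporal noise}

If all the $\eta_j$ are equal to one dichotomic process $\eta$, the model has the
uniform solutions $x=U(t)\one$, where $\dot U=-U+F+\Delta\eta$. Any two of them
approach each other exponentially. Put $d_k=\cos(2\pi k/N)-\cos(4\pi k/N)$ for
$k=0,\dots,N-1$, and note that $-2\le d_k\le9/8$.

\begin{theorem}\label{sync}
For temporal noise with any $\Delta$ and $\gamma$, the Lyapunov exponents of the
uniform solutions are $Fd_k-1$. Suppose that all of them are negative, as happens
for every $N$ when $-1/2<F<8/9$. Then, for every initial condition,
$x(t)-U(t)\one\to0$ exponentially fast, almost surely.
\end{theorem}

\begin{proof}
The difference $y=x-U\one$ solves $\dot y=B(y)+ULy-y$, where
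$(Ly)_j=y_{j+1}-y_{j-2}$. The matrix $L$ is normal, and its eigenvalues have real
parts $d_k$. The linear propagator is
$\Phi(t,t')=\exp[L\int_{t'}^tU-(t-t')]$, and the time average of $U$ is $F$. This
proves the first statement. Now let $\beta=1-\max_kFd_k>0$.

We first consider small $y(0)$, with $|U(0)-F|\le\Delta$. Note that
$\int_0^t(U-F)=\Delta\int_0^t\eta-U(t)+U(0)$. By the law of large numbers there is
a constant $A$ such that, with probability at least $1/2$,
\[
\Big|\int_0^t(U-F)\Big|\le A+\beta t/20\qquad\text{for all }t\ge0 .
\]
On this event, $|\Phi(t,t')|\le\exp[4A-\beta(t-t')+\beta t/5]$. As long as
$|y(t)|\le2e^{4A-3\beta t/4}|y(0)|$, Duhamel's formula and $|B(y)|\le2|y|^2$ give
\[
|y(t)|\le e^{4A-4\beta t/5}\,|y(0)|\,\big(1+16e^{8A}|y(0)|/\beta\big).
\]
If $|y(0)|<y_*:=\beta e^{-8A}/16$, the assumed bound therefore persists for all
time.

Next let $x(0)$ be any point within distance $1$ of $\mathcal K$, and take $U(0)=F$.
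As in the energy estimate for the noise-free model \cite{KE}, the nonlinear term
drops out:
\[
\frac12\frac{d}{dt}|y|^2\le\big(-\beta+2|U-F|\big)|y|^2 .
\]
For any $T$ there is a positive probability that the noise switches so regularly
that $|\int_0^t\eta|\le\beta/8\Delta$ on $[0,T]$. Then $|U-F|\le\beta/4$ on this
interval, and $|y(T)|\le e^{-\beta T/2}|y(0)|$. For a fixed large $T$, this is below
$y_*$.

By the Markov property, exponential convergence has a probability that is bounded
below, uniformly over these starting points. Every trajectory eventually stays
within distance $1$ of $\mathcal K$. L\'evy's zero--one law then shows that the
probability is $1$.
\end{proof}

At $F=0$, for instance, take any $\Delta$ and $\gamma$ that satisfy Eq.~(\ref{thr}).
If the noise is temporal, all exponents equal $-1$ and every finite perturbation
dies out. If it is spatiotemporal, the system is chaotic.

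\section{Conclusions}

We have determined the effect of a strong dichotomic forcing on the sensitivity of
the Lorenz'96 model to its initial conditions. Spatiotemporal noise that is strong
enough, and not too slow, makes every stationary regime chaotic, for any value of
the mean forcing. Equation (\ref{bound}) gives a rate and a threshold, with
explicit dependence on the system size. Temporal noise leaves the stability
threshold of the uniform state unchanged, and below that threshold it always leads
to synchronization. This is a precise form of the difference between the two
noises that was observed in \cite{RRW}.

For forecasting, the result means that a noise-induced reduction of the Lyapunov
exponents cannot persist at large intensity and fast switching. In that regime the
predictability time $1/\lambda_1$ tends to zero at least as fast as $\xi^{-1/6}$, even
if the noise path is known exactly.

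The result has limits. The constant $c$ has not been evaluated, and the threshold
lies far above the amplitudes simulated in \cite{RRW}, so we neither confirm nor
contradict the spectra reported there. We have not reached the exponent $1/3$
asked for in \cite{KP}, nor a threshold independent of $N$. The case of a fixed
switching rate and very large amplitude also remains open.

\end{document}
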